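\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pf}{\mathrm{perf}}
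\newcommand{\cy}{\mathrm{cyc}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sus}{\Sigma^\infty_+}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\bs}{\smallsetminus}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Splitting the $K$-theory of varieties]{Splitting the $K$-theory of
varieties, and non-permutative elements in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an arbitrary field $k$, we construct a derived motivic measure which
records maps to projective varieties without rational curves. We use it to
split spheres of every dimension, and classifying spaces of all finite groups,
off $K(\Var_k)$. Thus for every $n\geq1$ the group $K_n(\Var_k)$ has infinite
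rank and contains non-permutative elements of every order greater than one.
\end{abstract}

\maketitle

\section*{Introduction}

A motivic measure is an invariant of varieties over a field $k$ which respects
the relation $[X]=[W]+[X\bs W]$ for closed subvarieties $W\subseteq X$. Such
invariants are homomorphisms out of the Grothendieck ring $K_0(\Var_k)$. By work
of Zakharevich \cite{Zak17} and Campbell \cite{Cam19}, this ring is $\pi_0$ of a
ring spectrum $K(\Var_k)$, and one would like to know how large the higher
groups $K_n(\Var_k)$ are.

There are two ready supplies of elements. The first is formal. The stable stems
act on the homotopy of any spectrum, so there is a map
\[K_0(\Var_k)\otimes\pi_n\Sph\longrightarrow K_n(\Var_k).\]
The elements in its image are called \emph{permutative}, as they come from
permuting disjoint copies of a variety. For $n\geq1$ they are all torsion. The
second supply is geometric: every variety $X$ gives a map
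\[\iota_X:\Sus B\Aut(X)\longrightarrow K(\Var_k).\]
The difficulty is to show that classes of the second kind survive, and that they
are not of the first kind.

The established method is to lift a motivic measure to a map of spectra.
Campbell, Wolfson and Zakharevich \cite{CWZ19} lifted compactly supported
singular and $\ell$-adic cohomology. They found nonzero permutative classes in
$K_{4s-1}(\Var_k)$ for $k\subseteq\mathbb C$, and, over certain fields, classes
in $K_1(\Var_k)$ which do not come from $\pi_1\Sph$. Braunling, Groechenig and
Nanavaty \cite{BGN26} lifted the realization in Voevodsky motives. The result
closest to ours is due to Zakharevich \cite[Theorems A and B]{Zak22}. For finite
$k$ she lifts point counting to a map which is a ring homomorphism on homotopy
groups, and deduces that if $k$ has odd characteristic then $K_1(\Var_k)$
contains a non-permutative element. Her element is the class of an automorphism
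$x\mapsto\alpha x$ of $\PP^1$. It has order two, since this automorphism is
conjugate to its inverse.

We use a measure of a birational nature, which exists over every field. Let
$\Omega$ be an algebraic closure of $k$. Call an integral projective
$\Omega$-variety \emph{$\PP^1$-free} if it contains no rational curves. Every
integral projective variety $X$ has a universal map $X\to R(X)$ to a
$\PP^1$-free variety. Write $Z^\pf$ for the perfection of $Z$, which is $Z$
itself in characteristic zero.

\begin{maintheorem}[Theorem~\ref{thm:measure}]\label{main:measure}
For every field $k$ there is a map of spectra
\[\lambda:K(\Var_k)\longrightarrow\bigvee_{Z}\Sus B\Aut(Z^\pf),\]
where $Z$ runs over the $\PP^1$-free varieties up to isomorphism of their
perfections. It is a ring homomorphism on homotopy groups. If $Y$ is smooth,
projective and geometrically connected, then $\lambda\iota_Y$ is induced by
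$\Aut(Y)\to\Aut(R(Y_\Omega)^\pf)$.
\end{maintheorem}

Since the target is built from automorphism groups themselves, $\lambda$ yields
splittings. Put $\kappa=\max(|k|,\aleph_0)$.

\begin{maintheorem}[Theorem~\ref{thm:split} and
Corollary~\ref{cor:nonperm}]\label{main:split}
Let $k$ be any field. The spectrum
\[\bigvee_{G\text{ finite}}\ \bigvee_{r\geq0}\ \bigvee_{\kappa}\Sus B(G\times\Z^r)\]
is a retract of $K(\Var_k)$. For every $n\geq1$ the group $K_n(\Var_k)$ has rank
exactly $\kappa$, and it has a direct summand
\[\bigoplus_\kappa\Big(\Z\oplus\bigoplus_{m\geq2}\Z/m\Big)\]
all of whose nonzero elements are non-permutative.
\end{maintheorem}

This extends \cite[Theorem B]{Zak22} from finite fields of odd characteristic to
all fields, from degree one to all degrees, and from a class of order two to an
infinitely generated direct summand. It also determines
$K_n(\Var_k)\otimes\Q$ as a vector space.

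\begin{remark*}
Over $\mathbb C$, the homomorphism $\pi_0\lambda$ is the stable birational
measure of Larsen and Lunts \cite{LL03} followed by $R$. Lifting their measure
to spectra was proposed in \cite{CWZ19}, and $\lambda$ lifts this quotient of
it. Their construction rests on resolution of singularities and weak
factorization, and a form of resolution is also a hypothesis for the recent
measures in characteristic $p$ of \cite{ASS26}. We use neither. In
characteristic $p$ we know of no earlier construction even of $\pi_0\lambda$.
\end{remark*}

To construct $\lambda$ we give $\Omega$ the trivial absolute value and pass to
the Berkovich space $X^\an$. The points of a $\PP^1$-free variety $Z$ with values
in the perfected residue fields of the valuations $x\in X^\an$ form a sheaf of
sets $\cF_{X,Z}$. Its compactly supported stable cohomotopy is additive in $X$
for formal reasons. The work lies in proving a finiteness statement.

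\begin{maintheorem}[Theorems~\ref{thm:contract} and
\ref{thm:compact}]\label{main:compact}
For every $\Omega$-variety $X$, the functor
$Z\mapsto\Gamma_c(X^\an;\Sus\cF_{X,Z})$ from $\PP^1$-free varieties to spectra
is compact. If $X$ is the quotient of a smooth connected projective variety by a
finite group, this functor is corepresented by $R(X)$.
\end{maintheorem}

Two ideas in the proofs are borrowed. The first is Berkovich's method of
combining a canonical contraction of a smooth space with de Jong's equivariant
alterations \cite{Ber99}; see also \cite{Thu07} for trivially valued fields. What
we add is that the contraction carries the sheaf $\cF_{X,Z}$ along with it, even
after dividing by a finite group. The second is Waldhausen's use of the trace to
split stable homotopy off the $K$-theory of spaces \cite{Wal79}. A different
trace, from scissors congruence $K$-theory to group homology, appears in
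\cite{BGMMZ24}.

We do not prove that $\lambda$ is an $E_\infty$-map. Also, since $R(\PP^1)$ is a
point, $\lambda$ does not detect the particular elements found in \cite{Zak22}.

\subsection*{Organization}
The applications come first, and they use only the statement of
Theorem~\ref{main:measure}. Section~\ref{sec:free} introduces $\PP^1$-free
varieties, Section~\ref{sec:ex} constructs the examples we need, and
Section~\ref{sec:detect} deduces Theorem~\ref{main:split}. The remaining sections
build $\lambda$. Section~\ref{sec:tech} collects the tools.
Section~\ref{sec:sheaf} defines $\cF_{X,Z}$ and computes its cohomology on
quotient varieties. Section~\ref{sec:measure} finishes the proof of
Theorem~\ref{main:compact} and defines $\lambda$, and Section~\ref{sec:products}
treats products.

\section{A short tour of $\PP^1$-free varieties}\label{sec:free}

A variety is a reduced separated scheme of finite type over a field. Varieties
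and their morphisms are over $\Omega$ unless another base is named. We use
Campbell's model of $K(\Var_k)$ and its product \cite{Cam19}; it is equivalent to
the assembler model by \cite{CZ22}.

In characteristic $p$, let $X^\pf$ be the inverse limit of $X$ along Frobenius,
and let $L^\pf$ be the perfect closure of a field $L$. If $X$ is a variety or the
spectrum of a field over $\Omega$, and $Z$ is a variety, then
\begin{equation}\label{eq:perf}
\Hom(X^\pf,Z^\pf)=\Hom(X^\pf,Z)=\colim_e\Hom(X,Z^{(p^e)}).
\end{equation}
Here $Z^{(p^e)}$ is the Frobenius twist, and the transition maps are given by
relative Frobenius. In characteristic zero, all perfections, twists and Frobenius
maps are to be read as identities.

\begin{definition}
An integral projective variety $Z$ is \emph{$\PP^1$-free} if every morphism
$\PP^1\to Z$ is constant. The category $\cR$ has these varieties as objects, and
$\cR(Z,Z')=\Hom(Z^\pf,Z'^\pf)$. We write $i\cR$ for its groupoid of isomorphisms.

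A \emph{quotient variety} is one of the form $Y/G$, where $Y$ is smooth,
projective and connected, and $G$ is a finite group acting on $Y$.
\end{definition}

Abelian varieties and smooth projective curves of positive genus are
$\PP^1$-free. The property passes to products, Frobenius twists, integral closed
subvarieties and integral finite covers.

\begin{lemma}\label{lem:points}
Let $Z$ be $\PP^1$-free.
\begin{enumerate}
\item For a perfect field $L\supseteq\Omega$, the map
$Z(L)\to Z(L(u_1,\dots,u_r)^\pf)$ is bijective.
\item For a quotient variety $X$, the map $\Hom(X^\pf,Z)\to Z(\Omega(X)^\pf)$ is
bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
The scheme of morphisms $\PP^1\to Z$ of a given positive degree has finite type
and no $\Omega$-points, so it is empty. Hence $Z(L'(u))=Z(L')$ for every field
$L'\supseteq\Omega$. This gives (1), because $L(u_1,\dots,u_r)^\pf$ is an
increasing union of purely transcendental extensions of $L$.

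For (2), write $X=Y/G$. By \eqref{eq:perf}, an element of the target is
represented by a $G$-invariant rational map from $Y$ to some $Z^{(p^e)}$. A
rational map from a smooth projective variety to a projective variety without
rational curves is a morphism \cite[Corollary 1.44]{Deb01}. Being invariant, this
morphism descends to $X$. Injectivity holds because $X$ is integral and $Z$ is
separated.
\end{proof}

\begin{lemma}\label{lem:R}
For every integral projective $X$ there is a morphism $q:X\to R(X)$, with $R(X)$
in $\cR$, which induces bijections $\cR(R(X),Z)\cong\Hom(X^\pf,Z)$ for all $Z$ in
$\cR$. Moreover $R(X\times X')\cong R(X)\times R(X')$.
\end{lemma}

\begin{proof}
Consider the morphisms $q:X\to Q$ with $Q$ $\PP^1$-free and $q_*\cO_X=\cO_Q$. By
Stein factorization, every morphism from $X$ to a $\PP^1$-free variety factors
through one of them. Choose $q$ so that the closed subset $X\times_QX$ of
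$X\times X$ is minimal. If $f:X\to Z$ is a morphism with $Z$ $\PP^1$-free, then
minimality, applied to the Stein factorization of $(q,f)$, shows that $f$ is
constant on the fibers of $q$. So $f$ factors uniquely through $q$
\cite[Lemma 1.15]{Deb01}. Applying this to the twists of $Z$ and using
\eqref{eq:perf}, we see that $R(X)=Q$ has the required property.

A morphism from $X\times X'$ to a $\PP^1$-free variety is constant on the fibers
of $q\times q'$, as one sees by moving one coordinate at a time. Since
$(q\times q')_*\cO=\cO$, it factors uniquely through $q\times q'$.
\end{proof}

We can now state the main construction. Note that
$\Sus N(i\cR)\simeq\bigvee_Z\Sus B\Aut(Z^\pf)$, and that the product of varieties
makes this a ring spectrum.

\begin{theorem}\label{thm:measure}
For every field $k$ there is a map of spectra
$\lambda:K(\Var_k)\to\Sus N(i\cR)$ with the following properties.
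\begin{enumerate}
\item If $Y$ is a smooth, projective, geometrically connected $k$-variety, then
$\lambda\iota_Y$ is homotopic to the map induced by
$\Aut_k(Y)\to\Aut_\cR(R(Y_\Omega))$.
\item The map $\pi_*\lambda$ is a ring homomorphism.
\end{enumerate}
\end{theorem}

Part (1) is proved in Section~\ref{sec:measure} and part (2) in
Section~\ref{sec:products}. Only (1) is needed for Theorem~\ref{main:split}.

\section{Examples}\label{sec:ex}

We need varieties over $k$ on which a prescribed group acts, and for which the
automorphism group of the perfection retracts onto that group. Let $k_0$ be the
prime field of $k$. If $X$ is defined over $k_0$, then $X_\Omega$ is identified
with its Frobenius twists. Relative Frobenius is then an endomorphism $\Phi$ of
$X_\Omega$ which commutes with all morphisms defined over $k_0$.

\subsection{Curves}\label{ex:curves}
Let $G$ be a finite group. By Bragg \cite[Theorem 1.1]{Bra23}, there is a smooth,
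projective, geometrically connected curve $C$ over $k_0$, of genus at least $2$,
whose automorphism groups over $k_0$ and over its algebraic closure are both $G$.
Then $\Aut(C_\Omega)=G$ as well.

A separable nonconstant endomorphism of $C_\Omega$ is an automorphism, by the
Riemann--Hurwitz formula. So every nonconstant endomorphism is $g\Phi^j$ with
$g\in G$. In characteristic $p$ it follows from \eqref{eq:perf} that
$\Aut(C_\Omega^\pf)=G\times\Phi^\Z$. In every characteristic, therefore,
$\Aut(C_\Omega^\pf)$ retracts onto $G$.

\subsection{Abelian varieties}\label{ex:abelian}
There are absolutely simple abelian varieties $A$ over $k_0$, of arbitrarily
large dimension, such that
\[F=\End(A)\otimes\Q=\End(A_\Omega)\otimes\Q\]
is a number field of unit rank $\dim A-1$. Over $\mathbb F_p$, take an absolutely
simple ordinary abelian variety. These exist in every dimension, and for them $F$
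is a CM field of degree $2\dim A$ \cite{HZ02}. Over $\Q$, take a simple factor of
the modular Jacobian $J_0(N)$ with $N$ prime. All of its geometric endomorphisms
are defined over $\Q$, and $F$ is totally real of degree $\dim A$ \cite{Rib75}.
The dimensions of these factors are unbounded \cite[\S6]{Ser97}.

We may assume that $\End(A)=\cO_F$. To arrange this, choose a $\Z$-basis
$c_1,\dots,c_s$ of a nonzero ideal of $\cO_F$ contained in $\End(A)$, and replace
$A$ by the image of $(c_1,\dots,c_s):A\to A^s$. This image is isogenous to $A$,
and it is preserved by the integer matrices through which $\cO_F$ acts on the
basis.

For $r<\dim A$, choose a direct summand $\Z^r$ of $\cO_F^\times=\Aut(A,0)$. The
quotient $F^\times/\cO_F^\times$ is a group of fractional ideals, so it is free
abelian. Hence $F^\times$ retracts onto $\Z^r$. Finally, by \eqref{eq:perf}, an
endomorphism of $A_\Omega^\pf$ fixing the origin has the form $\Phi^{-e}u$ with
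$u\in\cO_F$. So these endomorphisms form a multiplicative submonoid of $F$.

\subsection{Products}

\begin{proposition}\label{prop:examples}
For each isomorphism class of finite groups $G$ and each $r\geq0$ there is a
family $\cY(G,r)$ of $\kappa$ smooth, projective, geometrically connected
$k$-varieties $Y$ such that:
\begin{enumerate}
\item $Y_\Omega$ is $\PP^1$-free;
\item $G\times\Z^r$ acts on $Y$, and the homomorphism
$G\times\Z^r\to\Aut(Y_\Omega^\pf)$ has a left inverse;
\item no two members of $\coprod_{G,r}\cY(G,r)$ become isomorphic in $\cR$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are countably many triples $(G,r,m)$ with $m\in\mathbb N$. For each of
them choose $C$ and $A$ as above, with $\dim A>r+1$, in such a way that different
triples receive different values of $\dim A$. Let $\cY(G,r)$ consist of the
varieties
\[Y=C_k\times A_k\times E,\]
where $m$ runs over $\mathbb N$, and $E$ runs over a set of representatives for
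the elliptic curves over $k$ up to isogeny over $\Omega$. Every element of $k$ is
the $j$-invariant of an elliptic curve over $k$, and an isogeny class contains
only countably many $j$-invariants. So $\cY(G,r)$ has $\kappa$ members. Property
(1) is clear, and $G\times\Z^r$ acts through the first two factors.

Now work over $\Omega$. An automorphism $\alpha$ of $Y^\pf$ is represented by a
morphism $Y\to C\times A\times E^{(p^e)}$. Every morphism from an abelian variety
to $C$ is constant, because the image of $C$ in its Jacobian is not a translate
of an abelian subvariety. So the first component depends only on the coordinate
in $C$. By the rigidity lemma, the second component is the sum of a morphism
$C\to A$ and a homomorphism $A\times E\to A$. Also $\Hom(E,A)=0$, since $A$ is
simple of dimension at least $2$. The first two components of $\alpha$ therefore
have the form
\[(c,a)\longmapsto(\sigma(c),\,u(a)+f(c)),\]
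where $u$ is an endomorphism of $A^\pf$ fixing the origin. The assignment
$\alpha\mapsto(\sigma,u)$ respects composition, so it is a homomorphism
$\Aut(Y^\pf)\to\Aut(C^\pf)\times F^\times$. Composing with the retractions of
\S\ref{ex:curves} and \S\ref{ex:abelian} proves (2).

If two members $Y,Y'$ are isomorphic in $\cR$, they have the same dimension, and
so come from the same triple. There is a surjection $Y\to Y'^{(p^e)}$, so their
Albanese varieties, which have equal dimension, are isogenous. By Poincar\'e
reducibility their elliptic factors are isogenous, and thus equal. This proves
(3).
\end{proof}

\section{Detecting non-permutative elements in all degrees}\label{sec:detect}

\begin{theorem}\label{thm:split}
For every field $k$, the spectrum
\[V=\bigvee_{G,r}\ \bigvee_{Y\in\cY(G,r)}\Sus B(G\times\Z^r)\]
is a retract of $K(\Var_k)$.
\end{theorem}

\begin{proof}
The maps $\iota_Y$ define $\iota:V\to K(\Var_k)$. By
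Proposition~\ref{prop:examples}(3), the varieties $Y_\Omega$ index distinct wedge
summands of $\Sus N(i\cR)$. Define $\rho:\Sus N(i\cR)\to V$ on these summands by
the left inverses of Proposition~\ref{prop:examples}(2), and by zero on all the
others. Since $R(Y_\Omega)=Y_\Omega$, Theorem~\ref{thm:measure}(1) shows that
$\rho\lambda\iota$ restricts on each summand of $V$ to the inclusion of that
summand. So it is homotopic to the identity.
\end{proof}

Permutative elements are defined in \cite{Zak22} by means of the unit map of a
ring spectrum. Multiplication by the image of the unit is the usual action of
$\pi_*\Sph$ on homotopy groups, so it commutes with every map of spectra. This is
why no multiplicativity is needed below.

\begin{corollary}\label{cor:nonperm}
For every field $k$ and every $n\geq1$ there is a decomposition
\[K_n(\Var_k)\cong K'\oplus\bigoplus_\kappa\Big(\Z\oplus\bigoplus_{m\geq2}\Z/m\Big)\]
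in which $K'$ contains $K_j(\Var_k)\cdot\pi_{n-j}\Sph$ for all $j<n$. In
particular, $K'$ contains all permutative elements. The rank of $K_n(\Var_k)$ is
$\kappa$.
\end{corollary}

\begin{proof}
We have
$\Sus B(G\times\Z^r)\simeq(\Sph\vee\Sigma^\infty BG)\wedge(\Sph\vee\Sigma\Sph)^{\wedge r}$.
Take $(G,r)=(1,n)$ and $(G,r)=(\Z/m,n-1)$. Theorem~\ref{thm:split} then shows
that
\[V_n=\bigvee_\kappa\Big(\Sigma^n\Sph\vee\bigvee_{m\geq2}\Sigma^{n-1}\Sigma^\infty B\Z/m\Big)\]
is a retract of $K(\Var_k)$. This spectrum is $(n-1)$-connected, and by the
Hurewicz theorem $\pi_nV_n$ is the displayed summand. Let $K'$ be the kernel of
the retraction on $\pi_n$. For $j<n$ the retraction kills $K_j(\Var_k)$, so it
kills $K_j(\Var_k)\cdot\pi_{n-j}\Sph$.

It follows that the rank is at least $\kappa$. The category of $k$-varieties has
a skeleton with $\kappa$ morphisms. So the spaces of $K(\Var_k)$ can be taken to
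have at most $\kappa$ cells, and $|K_n(\Var_k)|\leq\kappa$.
\end{proof}

Theorem~\ref{thm:measure}(1) also has content in degree zero. The following is
immediate from it. In characteristic zero it follows from \cite{LL03}; compare
\cite{Poo02}.

\begin{corollary}
Over an algebraically closed field, smooth $\PP^1$-free varieties with pairwise
non-isomorphic perfections have linearly independent classes in the Grothendieck
ring. In particular, two abelian varieties with the same class have isomorphic
perfections. \qed
\end{corollary}

\section{Technical preliminaries}\label{sec:tech}

\subsection{Berkovich spaces}
A point $x$ of $X^\an$ is a point $\xi\in X$ together with a real-valued
non-archimedean absolute value on the residue field $\Omega(\xi)$ which is trivial
on $\Omega$. The topology is the coarsest one in which $U^\an$ is open for every
open $U\subseteq X$, and $x\mapsto|f(x)|$ is continuous for every $f\in\cO(U)$.
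The space $X^\an$ is locally compact and Hausdorff. Open immersions, closed
immersions and proper morphisms induce open embeddings, closed embeddings and
proper maps, respectively \cite[\S3.5]{Ber90}.

The absolute value extends uniquely to $H(x)=\Omega(\xi)^\pf$. Let $\tH(x)$ be the
residue field of the valuation ring of $H(x)$. It is a perfect extension of
$\Omega$, and a morphism $f$ of varieties gives embeddings
$\tH(f(x))\subseteq\tH(x)$. If $X$ is integral, we write $\eta$ for the trivial
absolute value on $\Omega(X)$, so that $\tH(\eta)=\Omega(X)^\pf$.

\begin{lemma}\label{lem:galois}
Let $\pi:Y\to X=Y/G$ be a quotient variety. The map $Y^\an\to X^\an$ is
surjective, and its fibers are the $G$-orbits. If $G_y$ is the stabilizer of
$y\in Y^\an$, then $\tH(\pi y)=\tH(y)^{G_y}$.
\end{lemma}

\begin{proof}
The group $G$ is transitive on the points $\upsilon\in Y$ over a point
$\xi\in X$. The extension $\Omega(\upsilon)/\Omega(\xi)$ is normal, and the
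stabilizer of $\upsilon$ surjects onto its automorphism group
\cite[Ch.~V, \S2]{Bou}. After perfection this extension is finite Galois. An
absolute value always extends to a finite Galois extension, and the Galois group
is transitive on the extensions. The residue extension is normal, and the
decomposition group surjects onto its automorphism group
\cite[Ch.~V, \S2; Ch.~VI, \S8]{Bou}. Our residue fields are perfect, so the
residue extension is Galois, and the claim follows.
\end{proof}

\subsection{Compactly supported sections}\label{sec:gammac}
Consider pairs $(T,\cF)$, where $T$ is a locally compact Hausdorff space and $\cF$
is a sheaf of sets on $T$. A morphism $(T,\cF)\to(T',\cF')$ consists of an open
set $V\subseteq T$, a proper map $f:V\to T'$, and a map $f^*\cF'\to\cF|_V$. Pairs
form an ordinary category.

Write $\Gamma_c(T;\cF)$ for the spectrum of compactly supported sections of the
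sheaf of spectra $\Sus\cF$. This is a contravariant functor from pairs to the
$\infty$-category $\Sp$: one extends the pointed sheaf $\cF_+$ by the basepoint to
the one-point compactification, and takes global sections of its suspension
spectrum. We use the following standard facts; see \cite[\S7.3]{Lur09} for proper
base change and \cite{Vol21} for sheaves of spectra.
\begin{itemize}
\item[(S1)] For a set $S$, we have $\Gamma_c(*;S)=\Sus S$.
\item[(S2)] For $V\subseteq T$ open, the sequence
$\Gamma_c(V;\cF)\to\Gamma_c(T;\cF)\to\Gamma_c(T\bs V;\cF)$ is a fiber sequence.
\item[(S3)] The pullback $\Gamma_c(T;\cF)\to\Gamma_c(T\times[0,1];\pr^*\cF)$ is an
equivalence.
\item[(S4)] There is a natural external product
$\Gamma_c(T;\cF)\wedge\Gamma_c(T';\cF')\to\Gamma_c(T\times T';\cF\boxtimes\cF')$.
\end{itemize}

\subsection{Alterations}
We need de Jong's theorem \cite[Theorem 7.3]{dJ96} in this form: for every
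integral variety $X$ there is a quotient variety $Y/G$ whose function field is a
finite purely inseparable extension of $\Omega(X)$.

\begin{lemma}\label{lem:devissage}
Suppose that a property of varieties satisfies the following conditions.
\begin{enumerate}
\item It holds for $\emptyset$ and for all quotient varieties.
\item If $X'\to X$ is finite, radicial and surjective, then it holds for $X$
exactly when it holds for $X'$.
\item If $W\subseteq X$ is closed and it holds for two of $W$, $X$ and $X\bs W$,
then it holds for the third.
\end{enumerate}
Then it holds for all varieties.
\end{lemma}

\begin{proof}
Assume that it holds in dimensions less than $d$. By (3), it holds for a variety
of dimension $d$ exactly when it holds for a dense open subvariety. Using (3)
again, it suffices to treat an integral $X$ of dimension $d$. Choose $Y/G$ as
above. The extension of function fields spreads out to a finite radicial
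surjection from a dense open subvariety of $Y/G$ to one of $X$. Now apply (1)
and (2).
\end{proof}

\subsection{Maps out of $K(\Var_k)$}
Let $\cP_k$ be the category whose objects are $k$-varieties, and in which a
morphism $X\to X'$ is an open subvariety $U\subseteq X$ with a closed immersion
$U\to X'$. These compose as partially defined maps. For $W\subseteq X$ closed
there is a sequence $W\to X\to X\bs W$ in $\cP_k$. Call a functor $M$ from
$\cP_k$ to a small stable $\infty$-category $\cD$ \emph{additive} if
$M(\emptyset)=0$ and $M$ takes these sequences to cofiber sequences. The next
lemma is the $\infty$-categorical form of the construction for $W$-exact functors
in \cite{Cam19,CWZ19}.

\begin{lemma}\label{lem:additive}
An additive functor $M$ induces a map $K(M):K(\Var_k)\to K(\cD)$, and
$K(M)\iota_X$ is induced by the action of $\Aut(X)$ on $M(X)$. If $\cD$ has a
biexact product $\otimes$, and $M(X)\otimes M(X')\simeq M(X\times X')$ as functors
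on $\cP_k\times\cP_k$, then $K(M)$ preserves products on homotopy groups.
\end{lemma}

\begin{proof}
The $r$-th space of $K(\Var_k)$ is the realization of the groupoids
$i\widetilde S_{n_1}\cdots\widetilde S_{n_r}\Var_k$. An object of
$\widetilde S_n\Var_k$ is a flag of closed immersions
$\emptyset=X_0\subseteq\dots\subseteq X_n$ with choices of complements
$X_{ij}\cong X_j\bs X_i$. An object of the iterated construction is a
multi-indexed diagram which has this form in each variable. Its squares with two
closed and two open immersions are cartesian, and therefore commute in $\cP_k$
once the open immersions are reversed.

Such an object is thus a functor $\Ar[n_1]\times\dots\times\Ar[n_r]\to\cP_k$. By
additivity, its composite with $M$ is an object of $S_{n_1}\cdots S_{n_r}\cD$.
Composition with $M$ commutes with the simplicial operators and with the
structure maps of the spectra, so it defines $K(M)$. On zeroth spaces it is $M$
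itself, which gives the statement about $\iota_X$.

The products on homotopy groups are induced by the maps
$S_m\times S_n\to S_mS_n$ which send two diagrams to their termwise product. The
given natural equivalence identifies the two ways of combining these maps with
$M$.
\end{proof}

\subsection{The trace}
Let $\cC$ be an essentially small ordinary category. The compact objects of
$\Fun(\cC,\Sp)$ form the thick subcategory generated by the corepresentable
functors $y(Z)=\Sus\cC(Z,-)$. Let $\cD(\cC)$ be the opposite of this subcategory.
Then $y:\cC\to\cD(\cC)$ is covariant, its image generates, and the mapping
spectrum from $y(Z)$ to $y(Z')$ is $\Sus\cC(Z,Z')$.

The $n$-simplices of the cyclic nerve $N^\cy\cC$ are the cycles of morphisms
$Z_0\to\dots\to Z_n\to Z_0$. Its $j$-th face map deletes $Z_j$ and composes the two
adjacent morphisms. The \emph{inclusion of constant loops}
$c:N(i\cC)\to N^\cy\cC$ closes up a chain of isomorphisms with the inverse of
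their composite. The topological Dennis trace and Morita invariance
\cite{BM12,BGT13} give a natural map
\[\mathrm{tr}:K(\cD(\cC))\longrightarrow\THH(\cD(\cC))\simeq\Sus N^\cy\cC.\]
We use two of its known properties.
\begin{itemize}
\item[(T1)] The composite $\Sus N(i\cC)\to K(\cD(\cC))\to\Sus N^\cy\cC$ is induced
by $c$. By naturality this is the case where $\cC$ is a group, for which see
\cite{Wal79,BHM93}.
\item[(T2)] If $\cC$ has finite products, then Day convolution gives $\cD(\cC)$ a
symmetric monoidal structure with $y(Z)\otimes y(Z')\simeq y(Z\times Z')$. The
trace is then multiplicative, the product on its target being induced by
$\times:\cC\times\cC\to\cC$ \cite{BGT14}.
\end{itemize}

\section{A sheaf of residual points}\label{sec:sheaf}

\subsection{The sheaf}
Let $P$ be a projective variety, let $U\subseteq X$ be open, and let
$\varphi:U^\pf\to P$ be a morphism. For $x\in U^\an$, the point
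$\varphi(x)\in P(H(x))$ extends over the valuation ring. It therefore has a
\emph{reduction} $\tilde\varphi(x)\in P(\tH(x))$. The valuation ring is perfect, so
reduction commutes with morphisms $P^\pf\to P'^\pf$.

\begin{lemma}\label{lem:open}
If $P$ is a product of projective spaces and $W\subseteq P$ is closed, then the
set of $x\in U^\an$ with $\tilde\varphi(x)\in W$ is open.
\end{lemma}

\begin{proof}
After shrinking $U$, the $i$-th component of $\varphi$ is
$[f_{i0}:\dots:f_{im_i}]$, where the $f_{ij}\in\cO(U)^\pf$ have no common zero.
The set $W$ is cut out by finitely many multihomogeneous forms with coefficients
in $\Omega$. Such a form $Q$, of multidegree $(d_i)$, vanishes at
$\tilde\varphi(x)$ exactly when
\[|Q(f)(x)|<\prod_i\Big(\max_j|f_{ij}(x)|\Big)^{d_i}.\]
This is an open condition on $x$.
\end{proof}

\begin{definition}
Let $Z$ be in $\cR$, and embed it in a projective space $P$. A section of
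$\cF_{X,Z}$ over an open set $V\subseteq X^\an$ is a family of points
$s(x)\in Z(\tH(x))$, for $x\in V$, which is locally on $V$ of the form
$\tilde\varphi$ for some morphism $\varphi:U^\pf\to P$.
\end{definition}

Only the reduction of $\varphi$ is required to lie in $Z$.

\begin{lemma}\label{lem:sheaf}
The sheaf $\cF_{X,Z}$ has stalk $Z(\tH(x))$ at $x$. It does not depend on the
embedding, and it is functorial in $Z\in\cR$. A morphism $f:X\to X'$ induces a
functorial map $f^*\cF_{X',Z}\to\cF_{X,Z}$, given on stalks by
$\tH(f(x))\subseteq\tH(x)$.
\end{lemma}

\begin{proof}
Given $z\in Z(\tH(x))$, lift its homogeneous coordinates to $H(x)$, and then to
functions on some $U^\pf$ with $x\in U^\an$. This gives $\varphi$ with
$\tilde\varphi(x)=z$. By Lemma~\ref{lem:open}, $\tilde\varphi$ takes values in $Z$
near $x$. If two sections agree at $x$, then they agree near $x$, by
Lemma~\ref{lem:open} for the diagonal of $P\times P$. This computes the stalk.

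Let $g\in\cR(Z,Z')$, with $Z'\subseteq P'$, and let $\tilde\varphi$ be a section of
$\cF_{X,Z}$ near $x$. Choose $\psi$ with $\tilde\psi(x)=g(\tilde\varphi(x))$. The
graph of $g$ is a closed subset of $P\times P'$. So Lemma~\ref{lem:open} gives
$\tilde\psi=g\circ\tilde\varphi$ near $x$, and $g\circ\tilde\varphi$ is a section of
$\cF_{X,Z'}$. Taking $g$ to be the identity shows that the embedding is
irrelevant. The map induced by $f$ sends $\tilde\varphi$ to the reduction of
$\varphi\circ f$.
\end{proof}

In particular, $f^*\cF_{X',Z}\to\cF_{X,Z}$ is an isomorphism when $f$ is an
immersion. If $f$ is finite, radicial and surjective, then it induces an
isomorphism on perfections, and hence an isomorphism of pairs
$(X^\an,\cF_{X,Z})\cong(X'^\an,\cF_{X',Z})$.

\subsection{The contraction}
The homotopy $h$ below is Berkovich's \cite{Ber99}. We construct it from scratch,
because we need to lift it to $Y\times Y$ and to control the residue fields of
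the lift.

\begin{proposition}\label{prop:delta}
Let $Y$ be smooth, projective and connected. There is a continuous map
$\delta:Y^\an\times[0,1)\to(Y\times Y)^\an$ with the following properties.
\begin{enumerate}
\item $\delta(gy,t)=(g\times g)\delta(y,t)$ for every automorphism $g$ of $Y$.
\item $\pr_1\delta(y,t)=y$, and $\delta(y,0)$ is the image of $y$ under the
diagonal.
\item The map $h=\pr_2\delta$ extends continuously to $Y^\an\times[0,1]$ by
$h(y,1)=\eta$.
\item The extension $\tH(y)\subseteq\tH(\delta(y,t))$ given by $\pr_1$ is contained
in one of the form $\tH(y)(u_1,\dots,u_r)^\pf$.
\item The two projections $Y\times Y\to Y$ have the same reduction at
$\delta(y,t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U\subseteq Y$ be a nonempty affine open with \'etale coordinates
$T_1,\dots,T_d$. Let $U^\circ\subseteq U^\an$ be the set of $y$ with $|a(y)|\leq1$
for all $a\in\cO(U)$. It is compact, and so closed in $Y^\an$. It consists of the
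points whose reduction in $Y$ lies in $U$, so finitely many such sets cover
$Y^\an$.

Regard $\cO(U\times U)$ as an $\cO(U)$-algebra through the first factor, and let
$\Delta$ be the ideal of the diagonal. The $\Delta$-adic completion is
$\cO(U)[[S_1,\dots,S_d]]$, where $S_i=1\otimes T_i-T_i\otimes1$. Write
$\sum_Ia_I(f)S^I$ for the image of $f\in\cO(U\times U)$. For $y\in U^\circ$ and
$0\leq t<1$, set
\begin{equation}\label{eq:delta}
|f(\delta(y,t))|=\max_I|a_I(f)(y)|\,t^{|I|},
\end{equation}
with $0^0=1$. For $t=0$ this is the image of $y$ under the diagonal. For $t>0$,
let $L$ be the completion of $H(y)(S_1,\dots,S_d)$ for the Gauss norm with all
radii equal to $t$. The coefficients $a_I(f)(y)$ are bounded by $1$, so the series
converges in $L$. Thus \eqref{eq:delta} is the pullback of the absolute value of
$L$ along a ring homomorphism, and it defines a point of $(U\times U)^\an$. The
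terms in \eqref{eq:delta} tend to zero uniformly for $t\leq t_0<1$, so $\delta$ is
continuous on $U^\circ\times[0,1)$.

Let $J_n(f)\subseteq\cO(U)$ be the ideal generated by the $a_I(f)$ with
$|I|\leq n$. It is the set of values at $f$ of the $\cO(U)$-linear forms on
$\cO(U\times U)/\Delta^{n+1}$, so it is independent of the coordinates. The right
side of \eqref{eq:delta} equals
\[\max_n\Big(t^n\max_{a\in J_n(f)}|a(y)|\Big),\]
so it too is independent of the coordinates. It is unchanged when $U$ is replaced
by a smaller affine open containing the reduction of $y$. Hence the local
definitions agree, and they glue over a finite closed cover to a continuous map
$\delta$. As no choices remain, (1) holds. Property (2) follows from
\eqref{eq:delta}.

For (3), let $b\in\cO(U)$ be nonzero. Evaluating the coefficients
$a_I(1\otimes b)$ at a closed point of $U$ gives the Taylor series of $b$ at that
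point. This series is nonzero, because $U$ is integral. So these coefficients
generate the unit ideal, and $J_N(1\otimes b)=\cO(U)$ for some $N$. It follows
that
\[t^N\leq|b(h(y,t))|\leq1\qquad\text{for all }y\in U^\circ.\]
Thus $h$ extends continuously to $U^\circ\times[0,1]$, with value $\eta$ at $t=1$.

Property (4) is trivial for $t=0$. For $t>0$, the field $H(\delta(y,t))$ embeds
isometrically in $L^\pf$ over $H(y)$. So it suffices to show that the residue
field of $L$ is purely transcendental over $\tH(y)$. Completion does not change
residue fields, and we may adjoin the variables one at a time. Let $L'$ be a
valued field, and give $L'(S)$ the Gauss norm of radius $t$. If no positive power
of $t$ lies in $|L'^\times|$, the residue field does not change. Otherwise let
$e\geq1$ be least such that $t^e=|a|$ for some $a\in L'$. Then the residue field
extension is generated by the class of $S^e/a$, which is transcendental.

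Finally, every element of $\cO(U\times U)$ has absolute value at most $1$ at
$\delta(y,t)$. For $b\in\cO(U)$ the series of $1\otimes b-b\otimes1$ has no
constant term, so its absolute value is at most $t<1$. This is (5).
\end{proof}

\subsection{Cohomology of quotient varieties}
A morphism $\varphi:X^\pf\to Z$ gives a global section $\tilde\varphi$ of
$\cF_{X,Z}$. When $X$ is projective, this defines a morphism of pairs
$(X^\an,\cF_{X,Z})\to(*,\Hom(X^\pf,Z))$, natural in $X$ and $Z$.

\begin{theorem}\label{thm:contract}
If $X$ is a quotient variety and $Z$ is $\PP^1$-free, then the induced map
\[a:\Sus\Hom(X^\pf,Z)\longrightarrow\Gamma_c(X^\an;\cF_{X,Z})\]
is an equivalence.
\end{theorem}

\begin{proof}
Write $\pi:Y\to X=Y/G$ for the quotient map. Put $T=X^\an$, $\cF=\cF_{X,Z}$ and
$S=\Hom(X^\pf,Z)$. By Lemma~\ref{lem:points}(2), the stalk of $\cF$ at $\eta$ is
$S$. Restriction to $\eta$ is therefore a map $b:\Gamma_c(T;\cF)\to\Sus S$ with
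$ba\simeq1$. We must show that $ab\simeq1$.

\smallskip
\emph{Step 1: the homotopy descends to $X$.} By Lemma~\ref{lem:galois} and
Proposition~\ref{prop:delta}(1), the formulas
\[\delta_X(\pi y,t)=(\pi\times\pi)\delta(y,t),\qquad h_X(\pi y,t)=\pi h(y,t)\]
define maps $\delta_X:T\times[0,1)\to(X\times X)^\an$ and
$h_X:T\times[0,1]\to T$. They are continuous, because the product of
$Y^\an\to T$ with an interval is a closed surjection. We have
$\pr_1\delta_X=\pr$, where $\pr$ denotes the projection to $T$, and
$\pr_2\delta_X=h_X$ for $t<1$. The map $h_X$ is the identity at $t=0$ and is
constant with value $\eta$ at $t=1$.

\smallskip
\emph{Step 2: a map of sheaves for $t<1$.} On $T\times[0,1)$ the two projections
give maps
\[\pr^*\cF\xrightarrow{\ \alpha_1\ }\delta_X^*\cF_{X\times X,Z}
\xleftarrow{\ \alpha_2\ }h_X^*\cF.\]
We claim that $\alpha_1$ is an isomorphism. Let $x=\pi y$, and consider the square
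of fields
\[\begin{array}{ccc}
\tH(x)&\longrightarrow&\tH(\delta_X(x,t))\\
\big\downarrow&&\big\downarrow\\
\tH(y)&\longrightarrow&\tH(\delta(y,t)).
\end{array}\]
The stalk of $\alpha_1$ at $(x,t)$ is obtained by taking $Z$-points of the top
row, so it is injective. The bottom row is bijective on $Z$-points, by
Proposition~\ref{prop:delta}(4) and Lemma~\ref{lem:points}(1).

The diagonal action of $G_y$ fixes $\delta(y,t)$. So $G_y$ acts on the whole
square, and it acts trivially on the top row. A point of $Z(\tH(\delta_X(x,t)))$
therefore gives a $G_y$-fixed point of $Z(\tH(\delta(y,t)))=Z(\tH(y))$. By
Lemma~\ref{lem:galois} this point lies in $Z(\tH(x))$, which proves the claim.

Put $\theta=\alpha_1^{-1}\alpha_2:h_X^*\cF\to\pr^*\cF$. It is the identity at
$t=0$.

\smallskip
\emph{Step 3: extension to $t=1$.} Let $\varphi\in S$. By
Proposition~\ref{prop:delta}(5), the morphisms $\varphi\pi\pr_1$ and
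$\varphi\pi\pr_2$ have the same reduction at $\delta(y,t)$. Hence
$\varphi\,\pr_1$ and $\varphi\,\pr_2$ have the same reduction at $\delta_X(x,t)$.
This says that
\begin{equation}\label{eq:theta}
\theta(h_X^*\tilde\varphi)=\pr^*\tilde\varphi
\end{equation}
for $t<1$. The stalk of $h_X^*\cF$ at $(x,1)$ is $S$. Define $\theta$ on this
stalk by $\varphi\mapsto\tilde\varphi(x)$, so that \eqref{eq:theta} holds on all of
$T\times[0,1]$.

We now have a map of \'etal\'e spaces over $T\times[0,1]$ which is continuous over
$t<1$. Each point of the source over $t=1$ lies on one of the global sections
$h_X^*\tilde\varphi$. The image of such a section is open, and $\theta$ is
continuous on it by \eqref{eq:theta}. So $\theta$ is a map of sheaves on
$T\times[0,1]$.

\smallskip
\emph{Step 4: conclusion.} The morphism of pairs $(h_X,\theta)$ induces a map
\[\Gamma_c(T;\cF)\longrightarrow\Gamma_c(T\times[0,1];\pr^*\cF).\]
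Followed by restriction to $t=0$ it is the identity, and followed by restriction
to $t=1$ it is $ab$. Both restrictions are inverse to the equivalence in (S3), so
they are homotopic. Hence $ab\simeq1$.
\end{proof}

\section{A derived measure}\label{sec:measure}

For a variety $X$, define $M(X)\in\Fun(\cR,\Sp)$ by
\[M(X)(Z)=\Gamma_c(X^\an;\cF_{X,Z}).\]
By Lemma~\ref{lem:sheaf}, the assignment $(X,Z)\mapsto(X^\an,\cF_{X,Z})$ is a
functor from $\cP_\Omega\times\cR^{\mathrm{op}}$ to pairs. So $M$ is a functor
$\cP_\Omega\to\Fun(\cR,\Sp)^{\mathrm{op}}$.

\begin{theorem}\label{thm:compact}
For every variety $X$ the object $M(X)$ is compact, and
$M:\cP_\Omega\to\cD(\cR)$ is additive. For a quotient variety $X$ there is an
equivalence $M(X)\simeq y(R(X))$, natural for isomorphisms.
\end{theorem}

\begin{proof}
The last statement combines Theorem~\ref{thm:contract} and Lemma~\ref{lem:R}. For
$W\subseteq X$ closed, (S2) gives a fiber sequence $M(X\bs W)\to M(X)\to M(W)$ in
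$\Fun(\cR,\Sp)$. A finite radicial surjection induces an equivalence on $M$. So
the property that $M(X)$ is compact satisfies the hypotheses of
Lemma~\ref{lem:devissage}, and it holds for all $X$. The same fiber sequences give
additivity.
\end{proof}

Base change $X\mapsto(X_\Omega)_{\mathrm{red}}$ is a functor $\cP_k\to\cP_\Omega$
which preserves complements and reduced products. Its composite with $M$ is
additive, and we denote this composite by $M$ as well. Lemma~\ref{lem:additive}
and the trace now give a map $K(\Var_k)\to\Sus N^\cy\cR$.

It remains to pass from cycles of arbitrary morphisms to isomorphisms. We cannot
simply discard the cycles containing a non-invertible morphism. For instance, the
cycle $Z\to Z\times Z'\to Z$ given by a slice and the projection has the identity
of $Z$ as a face. Instead we pass to eventual images.

\begin{lemma}\label{lem:eventual}
There is a map of pointed simplicial sets
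$\varepsilon:(N^\cy\cR)_+\to N(i\cR)_+$ with $\varepsilon c=1$.
\end{lemma}

\begin{proof}
Let $Z_0\to\dots\to Z_n\to Z_0$ be a simplex, and let $e_j$ be the endomorphism of
$Z_j^\pf$ obtained by going once around the cycle. By \eqref{eq:perf}, morphisms in
$\cR$ are closed maps. So the images of the powers of $e_j$ form a decreasing
chain of irreducible closed subsets of $Z_j$. This chain stabilizes at a
subvariety $W_j$, which is an object of $\cR$. Each arrow of the cycle carries one
of these subvarieties into the next. The arrow into $W_j$ is surjective, because
$e_j(W_j)=W_j$.

Call the simplex \emph{stable} if some $e_j$ restricts to an automorphism of
$W_j^\pf$. In that case every map $W_j^\pf\to W_l^\pf$ along the cycle is a split
monomorphism of separated schemes, and hence a closed immersion. It is also a
surjection onto a reduced scheme, so it is an isomorphism. Thus all the restricted
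arrows are isomorphisms, and stability can be tested at any one vertex.

Faces and degeneracies do not change $e_j$ or $W_j$ at the vertices which they
retain. So a simplex is stable if and only if any given face or degeneracy of it
is stable. Send a stable simplex to the chain $W_0\to\dots\to W_n$, and every
other simplex to the basepoint. This defines a simplicial map. On the image of
$c$ every $e_j$ is the identity, so $\varepsilon c=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}(1)]
Define $\lambda$ to be the composite
\[K(\Var_k)\xrightarrow{K(M)}K(\cD(\cR))\xrightarrow{\ \mathrm{tr}\ }\Sus N^\cy\cR
\xrightarrow{\ \varepsilon\ }\Sus N(i\cR).\]
Let $Y$ be smooth, projective and geometrically connected, so that $Y_\Omega$ is a
quotient variety. By Lemma~\ref{lem:additive} and Theorem~\ref{thm:compact},
$K(M)\iota_Y$ is the composite
\[\Sus B\Aut_k(Y)\xrightarrow{\ R\ }\Sus N(i\cR)\xrightarrow{\ y\ }K(\cD(\cR)).\]
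By (T1) and Lemma~\ref{lem:eventual}, the composite of the second arrow with
$\varepsilon\circ\mathrm{tr}$ is homotopic to the identity.
\end{proof}

\section{Interaction with products}\label{sec:products}

The category $\cR$ has finite products, so $\Fun(\cR,\Sp)$ and $\cD(\cR)$ carry the
Day convolution product $\otimes$.

\begin{proposition}\label{prop:kunneth}
There is an equivalence $M(X)\otimes M(X')\simeq M(X\times X')$ of functors on
$\cP_\Omega\times\cP_\Omega$.
\end{proposition}

\begin{proof}
The map $(X\times X')^\an\to X^\an\times X'^\an$ is proper, as one sees by
compactifying $X$ and $X'$. The pullback of $\cF_{X,Z}\boxtimes\cF_{X',Z'}$ along
it maps to
\[\cF_{X\times X',Z}\times\cF_{X\times X',Z'}=\cF_{X\times X',Z\times Z'}.\]
Together with (S4), this gives maps
\[M(X)(Z)\wedge M(X')(Z')\longrightarrow M(X\times X')(Z\times Z'),\]
natural in all four variables. By the universal property of Day convolution, they
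amount to a natural map $\mu:M(X)\otimes M(X')\to M(X\times X')$ in
$\Fun(\cR,\Sp)$.

Suppose that $X=Y/G$ and $X'=Y'/G'$ are quotient varieties. Then so is
$X\times X'=(Y\times Y')/(G\times G')$. By Theorem~\ref{thm:contract}, $\mu$ is
then the map of corepresentable functors classified by
$R(X\times X')\to R(X)\times R(X')$. This is an equivalence by Lemma~\ref{lem:R}.

In each variable, the source and target of $\mu$ are additive, and they take
finite radicial surjections to equivalences, compatibly with $\mu$. Applying
Lemma~\ref{lem:devissage} first to $X$ and then to $X'$ shows that $\mu$ is always
an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}(2)]
By Proposition~\ref{prop:kunneth} and Lemma~\ref{lem:additive}, $K(M)$ preserves
products on homotopy groups. So does the trace, by (T2).

Let $e$ and $e'$ be endomorphisms in $\cR$, with eventual images $W$ and $W'$. The
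eventual image of $e\times e'$ is $W\times W'$. The restriction of $e\times e'$ to
it is invertible exactly when the restrictions of both $e$ and $e'$ are. Thus a
product of two simplices of $N^\cy\cR$ is stable exactly when both factors are. In
that case $\varepsilon$ takes it to the product of the two chains, up to a
canonical isomorphism at each vertex. These isomorphisms give a simplicial
homotopy, so $\varepsilon$ preserves products as well.

Finally, part (1) shows that $\lambda$ takes the class of a point to the class of
a point. Hence $\pi_*\lambda$ is a ring homomorphism.
\end{proof}

\begin{thebibliography}{BGMMZ24}

\bibitem[ASS26]{ASS26} T.~Annala, M.~Satriano and E.~Sundbo.
Grothendieck ring of varieties and at-the-characteristic numerical invariants.
arXiv:2610.02690, 2026.

\bibitem[Ber90]{Ber90} V.~Berkovich.
\emph{Spectral theory and analytic geometry over non-Archimedean fields}.
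Math. Surveys Monogr. 33, AMS, 1990.

\bibitem[Ber99]{Ber99} V.~Berkovich.
Smooth $p$-adic analytic spaces are locally contractible.
\emph{Invent. Math.} 137:1--84, 1999.

\bibitem[BGT13]{BGT13} A.~Blumberg, D.~Gepner and G.~Tabuada.
A universal characterization of higher algebraic $K$-theory.
\emph{Geom. Topol.} 17:733--838, 2013.

\bibitem[BGT14]{BGT14} A.~Blumberg, D.~Gepner and G.~Tabuada.
Uniqueness of the multiplicative cyclotomic trace.
\emph{Adv. Math.} 260:191--232, 2014.

\bibitem[BM12]{BM12} A.~Blumberg and M.~Mandell.
Localization theorems in topological Hochschild homology and topological cyclic
homology. \emph{Geom. Topol.} 16:1053--1120, 2012.

\bibitem[BGMMZ24]{BGMMZ24} A.~M.~Bohmann, T.~Gerhardt, C.~Malkiewich, M.~Merling
and I.~Zakharevich. A trace map on higher scissors congruence groups.
\emph{Int. Math. Res. Not.} 2024(18):12683--12710.

\bibitem[BHM93]{BHM93} M.~B\"okstedt, W.~C.~Hsiang and I.~Madsen.
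The cyclotomic trace and algebraic $K$-theory of spaces.
\emph{Invent. Math.} 111:465--539, 1993.

\bibitem[Bou]{Bou} N.~Bourbaki.
\emph{Commutative algebra, Chapters 1--7}. Springer, 1989.

\bibitem[Bra23]{Bra23} D.~Bragg.
Automorphism groups of curves over arbitrary fields. arXiv:2304.02778, 2023.

\bibitem[BGN26]{BGN26} O.~Braunling, M.~Groechenig and A.~Nanavaty.
The standard realizations for the $K$-theory of varieties.
\emph{Higher Structures} 10(1):1--21, 2026.

\bibitem[Cam19]{Cam19} J.~Campbell.
The $K$-theory spectrum of varieties.
\emph{Trans. Amer. Math. Soc.} 371:7845--7884, 2019.

\bibitem[CWZ19]{CWZ19} J.~Campbell, J.~Wolfson and I.~Zakharevich.
Derived $\ell$-adic zeta functions. \emph{Adv. Math.} 354:106760, 2019.

\bibitem[CZ22]{CZ22} J.~Campbell and I.~Zakharevich.
D\'evissage and localization for the Grothendieck spectrum of varieties.
\emph{Adv. Math.} 411, 2022.

\bibitem[Deb01]{Deb01} O.~Debarre.
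\emph{Higher-dimensional algebraic geometry}. Universitext, Springer, 2001.

\bibitem[dJ96]{dJ96} A.~J.~de Jong.
Smoothness, semi-stability and alterations.
\emph{Publ. Math. IH\'ES} 83:51--93, 1996.

\bibitem[HZ02]{HZ02} E.~Howe and H.~J.~Zhu.
On the existence of absolutely simple abelian varieties of a given dimension over
an arbitrary field. \emph{J. Number Theory} 92:139--163, 2002.

\bibitem[LL03]{LL03} M.~Larsen and V.~Lunts.
Motivic measures and stable birational geometry.
\emph{Mosc. Math. J.} 3:85--95, 2003.

\bibitem[Lur09]{Lur09} J.~Lurie.
\emph{Higher topos theory}. Ann. of Math. Stud. 170, Princeton, 2009.

\bibitem[Poo02]{Poo02} B.~Poonen.
The Grothendieck ring of varieties is not a domain.
\emph{Math. Res. Lett.} 9:493--497, 2002.

\bibitem[Rib75]{Rib75} K.~Ribet.
Endomorphisms of semi-stable abelian varieties over number fields.
\emph{Ann. of Math.} 101:555--562, 1975.

\bibitem[Ser97]{Ser97} J.-P.~Serre.
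R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$.
\emph{J. Amer. Math. Soc.} 10:75--102, 1997.

\bibitem[Thu07]{Thu07} A.~Thuillier.
G\'eom\'etrie toro\"{\i}dale et g\'eom\'etrie analytique non archim\'edienne.
\emph{Manuscripta Math.} 123:381--451, 2007.

\bibitem[Vol21]{Vol21} M.~Volpe.
The six operations in topology. arXiv:2110.10212, 2021.

\bibitem[Wal79]{Wal79} F.~Waldhausen.
Algebraic $K$-theory of topological spaces II.
In \emph{Algebraic topology, Aarhus 1978}, Lecture Notes in Math. 763, 356--394,
Springer, 1979.

\bibitem[Zak17]{Zak17} I.~Zakharevich.
The $K$-theory of assemblers. \emph{Adv. Math.} 304:1176--1218, 2017.

\bibitem[Zak22]{Zak22} I.~Zakharevich.
$E_\infty$-ring structures on the $K$-theory of assemblers and point counting.
arXiv preprint, September 2022.

\end{thebibliography}

\end{document}
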